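\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Termination of log flips and varieties without boundary]{Termination of log flips\\ and varieties without boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the termination of flips for log canonical pairs with rational boundary is equivalent to the termination of flips for varieties without boundary whose singularities are arbitrarily close to canonical, and that it follows from the termination up to flops of the Minimal Model Program for smooth varieties.
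\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The main purpose of this paper is to prove the following result. It reduces the termination of log flips, a central open problem of the Minimal Model Program (MMP), to varieties with no boundary and with almost canonical singularities, or to smooth varieties with an infinitesimal boundary.

\begin{thm}\label{thm:main}
Let $Z$ be a normal quasi-projective complex variety. The following statements, each taken for varieties of all dimensions which are projective over $Z$, are equivalent.
\begin{enumerate}
\item[(a)] Every sequence of flips of a log canonical pair $(X,B)$, where $B$ is a $\Q$-divisor, terminates.
\item[(b)] There exists $\delta\in(0,1)$ such that every sequence of $K_X$-flips of a $\Q$-factorial $\delta$-lc variety $X$ terminates.
\item[(c)] If $X$ is smooth and if $D$ is an effective divisor on $X$, then every sequence of birational maps which is a $(K_X+\varepsilon D)$-MMP simultaneously for all sufficiently small rational $\varepsilon>0$ terminates.
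\end{enumerate}
\end{thm}

Here $X$ is $\delta$-lc if all its log discrepancies are at least $\delta$; canonical singularities correspond to $\delta=1$. In (c) the canonical class is nonpositive on every extremal ray which gets contracted, so only canonical varieties occur in such a sequence.

So far, termination has been much harder for pairs than for terminal varieties. In dimension three the terminal case is due to \cite{Sho85} and the log terminal case to \cite{Kaw92}. In dimension four the terminal case goes back to \cite{KMM87}, whereas projective log canonical pairs with rational boundary were treated only in \cite{Ope26}. In higher dimensions termination is known, for instance, for projective klt pairs which are of general type or have big boundary \cite{Has26}; see also \cite{Tra26} for fivefolds.

The non-vanishing conjecture and the existence of minimal models for log canonical pairs were reduced to the case of smooth varieties in \cite{Has18} and \cite{LT22}. In those problems one is free to choose a convenient MMP, while here the sequence of flips is prescribed. The closest earlier result on termination is due to Han and Liu \cite{HL25}, who deduce it from the termination of flips for terminal pairs together with a second conjecture, the ACC for minimal log discrepancies of exceptionally non-canonical pairs. Our second result needs neither a boundary nor any assumption on minimal log discrepancies, provided that flops are allowed between the steps of the classical MMP.

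\begin{thm}\label{thm:smooth}
Let $Z$ be a normal quasi-projective complex variety. Assume that every sequence of $K$-negative divisorial contractions, $K$-flips and flops over $Z$, which starts from a smooth variety projective over $Z$, contains only finitely many $K$-flips.

Then every sequence of flips over $Z$ of a log canonical pair with rational boundary terminates.
\end{thm}

All varieties in the assumption of Theorem \ref{thm:smooth} are $\Q$-factorial and terminal. Both theorems are consequences of the following unconditional statement, which turns log flips of $X$ into ordinary steps of an MMP on a variety which is stably birational to $X$.

\begin{thm}\label{thm:lift}
Let $(X_1,B_1)$ be a $\Q$-factorial klt pair which is projective over $Z$, and let $r\geq3$ be an integer such that $r(K_{X_1}+B_1)$ is Cartier. In each of the cases \emph{(i)--(iii)} below there exist a $\Q$-factorial variety $T_1$ and a contraction $T_1\to X_1$ such that every finite or infinite sequence of $(K_{X_1}+B_1)$-flips over $Z$ is the bottom row of a commutative diagram
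\begin{center}
\begin{tikzcd}[column sep = 2.5em, row sep = 2em]
T_1 \arrow[d] \arrow[r, dashed, "\rho_1"] & T_2 \arrow[d] \arrow[r, dashed, "\rho_2"] & T_3 \arrow[d] \arrow[r, dashed, "\rho_3"] & \dots \\
(X_1,B_1) \arrow[r, dashed] & (X_2,B_2) \arrow[r, dashed] & (X_3,B_3) \arrow[r, dashed] & \dots
\end{tikzcd}
\end{center}
with the following properties.
\begin{enumerate}
\item[(i)] For a given integer $N\geq2$, the variety $T_1$ is $\frac{N}{N+1}$-lc and birational to $X_1\times\PP^{N+r-2}$, and each $\rho_i$ is a $K_{T_i}$-MMP with at least one step.
\item[(ii)] The variety $T_1$ is terminal and birational to $X_1\times\PP^r$. There is an effective Cartier divisor $D$ on $T_1$ such that the top row is a $(K_{T_1}+\varepsilon D)$-MMP for all sufficiently small rational $\varepsilon>0$, and each $\rho_i$ contains a $K$-negative step.
\item[(iii)] The variety $T_1$ is as in \emph{(ii)}, and each $\rho_i$ is a composition of $K$-negative steps and flops of terminal varieties which contains a $K$-negative step.
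\end{enumerate}
\end{thm}

These results do not prove the termination of flips. They raise the dimension by an amount which depends on the pair, and the rationality of the boundary is essential in the proof. We do not know whether one can take $\delta=1$ in Theorem \ref{thm:main}(b), or omit the flops in Theorem \ref{thm:smooth}.

The proof of Theorem \ref{thm:lift} has two parts. In Section \ref{sec:cones} we lift the flips to a bundle of cones over $X_1$, on which the log canonical class is represented by an integral divisor, and in the cases (ii) and (iii) by a Cartier divisor. This bundle is a variant of the master space of Thaddeus \cite{Tha96}; compare also the familiar fact that a flip induces a flop of the total space of the canonical bundle. In Section \ref{sec:CY} we use this integrality to absorb the boundary into the degenerate fibres of an isotrivial family of Fermat hypersurfaces, a twisted product of the kind used in the Borcea--Voisin construction \cite{Voi93}. The flips are lifted to that family by the method of \cite[Section 3]{LMT23}.

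\section{Preliminaries}\label{sec:prelim}

We work over $\CC$ and we fix a normal quasi-projective variety $Z$. Unless stated otherwise, varieties are normal and projective over $Z$, and maps are over $Z$. A \emph{contraction} is a projective surjective morphism with connected fibres. In a \emph{pair} $(X,B)$ the boundary $B$ is always an effective $\Q$-divisor. Our reference for the MMP is \cite{KM98}.

We write $A(E,X,B)$ for the log discrepancy of a prime divisor $E$ over $X$, and $A(E,X)$ if $B=0$. For a valuation $v=c\cdot\ord_E$ we set $A(v,X,B):=c\cdot A(E,X,B)$, and for the trivial valuation we set $A(v,X,B):=0$. Recall that the restriction of a valuation of the form $c\cdot\ord_E$ to a smaller function field is trivial or again of this form.

\subsection{Steps of an MMP}

A \emph{flip} of a log canonical pair $(X,B)$ is a diagram
\begin{center}
\begin{tikzcd}[column sep = 1.5em, row sep = 1.75em]
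(X,B) \arrow[dr, "\theta" swap] \arrow[rr, dashed] && (X^+,B^+) \arrow[dl, "\theta^+"] \\
& V &
\end{tikzcd}
\end{center}
in which $\theta$ and $\theta^+$ are small birational morphisms, $\rho(X/V)=1$, the divisor $B^+$ is the strict transform of $B$, and both $-(K_X+B)$ and $K_{X^+}+B^+$ are ample over $V$.

Assume that $(X,B)$ is $\Q$-factorial and klt. A \emph{step} of a $(K_X+B)$-MMP is the flip or the divisorial contraction of a $(K_X+B)$-negative extremal ray $R$; in the second case we use the same diagram with $X^+=V$. The step is \emph{$K$-negative} if $K_X\cdot R<0$, and it is a \emph{flop} if it is small and $K_X\cdot R=0$. A \emph{$K$-flip} is a small $K$-negative step. We will often use three standard facts.
\begin{enumerate}
\item[(1)] For every $\Q$-divisor $M$ on $X$ there exist $c\in\Q$ and a $\Q$-Cartier divisor $M_V$ on $V$ with $M\sim_\Q c(K_X+B)+\theta^*M_V$, see \cite[Theorem 3.25]{KM98}. In particular, the step depends only on the ray $R$.
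\item[(2)] If $K_X\cdot R\leq0$, then $A(E,X)\leq A(E,X^+)$ for all $E$, with equality if $K_X\cdot R=0$, see \cite[Lemma 3.38]{KM98}.
\item[(3)] The Picard number over $Z$ is preserved by small steps and drops in divisorial ones. Hence any sequence of steps contains only finitely many divisorial contractions.
\end{enumerate}

\subsection{Termination with scaling}

Let $f\colon X\to V$ be a contraction. A divisor $M$ on $X$ is \emph{very exceptional} over $V$ if no component of $M$ dominates $V$, and if every prime divisor on $V$ is the image of a prime divisor on $X$ which is not a component of $M$.

In the following theorem, part (i) is \cite[Corollaries 1.4.2 and 3.9.2]{BCHM10}, and parts (ii) and (iii) are \cite[Theorems 1.5 and 1.8]{Bir12}.

\begin{thm}\label{thm:scaling}
Let $(X,B)$ be a $\Q$-factorial klt pair and let $f\colon X\to V$ be a contraction.
\begin{enumerate}
\item[(i)] Assume that $B$ is big over $V$, and let $\Lambda\geq0$ be such that $(X,B+\Lambda)$ is klt and $K_X+B+\Lambda$ is nef over $V$. Then the $(K_X+B)$-MMP over $V$ with scaling of $\Lambda$ terminates. If $K_X+B$ is pseudoeffective over $V$, then it becomes semiample over $V$ on the last model.
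\item[(ii)] If $K_X+B$ is $\Q$-linearly trivial on the generic fibre of $f$, then any $(K_X+B)$-MMP over $V$ with scaling of an ample divisor ends with a model on which $K_X+B$ becomes semiample over $V$.
\item[(iii)] If $K_X+B\sim_{\Q,V}M$, where $M\geq0$ is very exceptional over $V$, then any $(K_X+B)$-MMP over $V$ with scaling of an ample divisor ends with a model on which the pushforward of $M$ is zero.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:small}
In the setting of Theorem \ref{thm:scaling}\emph{(i)}, let $X\dashrightarrow X^+$ be an isomorphism in codimension one over $V$ to a $\Q$-factorial variety on which the strict transform of $K_X+B$ is ample over $V$. Then the $(K_X+B)$-MMP over $V$ with scaling of $\Lambda$ consists of flips and ends with $X^+$.
\end{lem}

\begin{proof}
The divisor $K_X+B$ is big over $V$ and its ample model over $V$ is $X^+$. By Theorem \ref{thm:scaling}(i) the MMP ends with a model $X'$ which has a birational morphism to $X^+$. The map $X\dashrightarrow X'$ extracts no divisors and the map $X\dashrightarrow X^+$ contracts none. Hence all steps are flips and the morphism $X'\to X^+$ is small. It is an isomorphism since $X^+$ is $\Q$-factorial.
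\end{proof}

\begin{lem}\label{lem:resolution}
Let $T$ be a $\Q$-factorial terminal variety and let $\mu\colon W\to T$ be a projective resolution. Then $\mu$ is a composition of steps of a $K_W$-MMP over $T$.
\end{lem}

\begin{proof}
The divisor $K_W-\mu^*K_T$ is effective and exceptional, and it contains every $\mu$-exceptional prime divisor. By Theorem \ref{thm:scaling}(iii) some $K_W$-MMP over $T$ ends with a model which is small over $T$, and thus isomorphic to $T$.
\end{proof}

\subsection{Reduction to klt pairs}

The next lemma is well known. We recall the argument in order to see that it preserves the base $Z$ and the rationality of the boundary.

\begin{lem}\label{lem:klt}
If flips terminate for $\Q$-factorial klt pairs of dimension at most $n$, then they terminate for log canonical pairs of dimension at most $n$.
\end{lem}

\begin{proof}
By induction, we may assume the conclusion in dimension at most $n-1$. By \cite[Lemma 3.1]{LMT23}, an infinite sequence of flips of a log canonical pair of dimension $n$ lifts to an MMP of a $\Q$-factorial dlt blowup $(Y,\Delta)$. Each flip contributes at least one step, because the log canonical class is not nef over its base. By special termination \cite[Theorem 4.2.1]{Fuj07}, this MMP eventually consists of flips whose flipping loci are disjoint from the strict transform of $\lfloor\Delta\rfloor$. The proof of that theorem uses termination in lower dimensions only for birational models of the pairs obtained by adjunction to log canonical centres; these have rational boundaries and are projective over $Z$. Removing the components of coefficient one from the boundary, we obtain an infinite sequence of flips of a $\Q$-factorial klt pair, a contradiction.
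\end{proof}

\section{Lifting a sequence of flips to a bundle of cones}\label{sec:cones}

In this section we fix integers $N\geq2$ and $k\geq1$. We denote by $\PP(1^N,k)$ the weighted projective space with coordinates $y_1,\dots,y_N$ of degree $1$ and $z$ of degree $k$. It is the projective cone over the $k$-th Veronese embedding of $\PP^{N-1}$.

\begin{dfn}\label{dfn:cone}
Let $X$ be a $\Q$-factorial variety and let $L$ be an integral Weil divisor on $X$. The \emph{bundle of cones} associated with $(X,L)$ is
\[ \pi\colon Y:=\Proj_X\bigoplus_{c\geq0}\OO_X(cL)[y_1,\dots,y_N]\,z^c\longrightarrow X, \]
where $\deg y_j=1$ and $\deg z=k$. Over an open subset of $X$ on which $L$ is principal, $\pi$ is a trivial bundle with fibre $\PP(1^N,k)$. We denote by $S_1,\dots,S_N$ and $H$ the closures in $Y$ of the prime divisors $\{y_1=0\},\dots,\{y_N=0\}$ and $\{z=0\}$ of the generic fibre, and we set $S:=S_1$.
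\end{dfn}

The functions $u_j:=y_j/y_1$ for $2\leq j\leq N$ and $\zeta:=z/y_1^k$ generate $\CC(Y)$ over $\CC(X)$. We fix a rational top form $\omega_X$ on $X$, and we set $K_X:=\ddiv\omega_X$ and $K_Y:=\ddiv\omega$, where
\[ \omega:=\omega_X\wedge\frac{du_2}{u_2}\wedge\dots\wedge\frac{du_N}{u_N}\wedge\frac{d\zeta}{\zeta}. \]

\begin{lem}\label{lem:cone}
With notation as above, the following hold.
\begin{enumerate}
\item[(i)] The variety $Y$ is normal and $\Q$-factorial, $\pi$ is a contraction whose fibres have dimension $N$, and $S$ is $\pi$-ample.
\item[(ii)] We have $\ddiv u_j=S_j-S$, as well as
\[ \ddiv\zeta=H+\pi^*L-kS\quad\text{and}\quad K_Y=\pi^*K_X-\textstyle\sum_j S_j-H. \]
\item[(iii)] The set $H\cap S_2\cap\dots\cap S_N$ maps onto $X$ and is disjoint from $S_1$.
\item[(iv)] Let $X\to V$ be a morphism and let $x,y>0$. If $-L$ is ample over $V$, then $H$ is nef and $xH-y\pi^*L$ is ample over $V$. If $L$ is ample over $V$, then $xS+y\pi^*L$ is ample over $V$.
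\item[(v)] Assume that $L$ is Cartier and that $(X,B)$ is a klt pair. Then $H$ and $kS$ are Cartier. The pair $\big(Y,\pi^*B+\sum_j s_jS_j+hH\big)$ is log canonical if $s_j,h\in[0,1]$, and it is klt if $s_j,h\in[0,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The algebra in Definition \ref{dfn:cone} is a polynomial algebra over the normal algebra $\bigoplus\OO_X(cL)$, hence $Y$ is normal. Let $m$ be a positive integer such that $mL$ is Cartier. The algebra is finite over its subalgebra given by the terms with $m\mid c$. Therefore $Y$ is finite over a Zariski locally trivial $\PP(1^N,km)$-bundle $Y'\to X$, and all fibres of $\pi$ have dimension $N$. The generic fibre is geometrically integral, so $\pi$ is a contraction. Let $Y^\circ$ be the preimage of the smooth locus of $X$. Its complement has codimension at least two, so it suffices to check (ii) on $Y^\circ$. There it follows from the local product structure: if $\ell$ is a local equation of $L$, then the fibre coordinate of degree $k$ is $z/\ell$, and $\omega$ does not change when we replace $\zeta$ by $\zeta/\ell$.

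The sheaf $\OO_{Y'}(km)$ is invertible and ample over $X$. Locally over $X$ it is generated by the sections $y_1^{km},\dots,y_N^{km}$ and $z^m/\ell_m$, where $\ell_m$ is an equation of $mL$. The pullbacks of these sections have divisors $kmS_1,\dots,kmS_N$ and $mH$ on $Y^\circ$, hence also on $Y$. Thus these divisors are Cartier and $\pi$-ample, and they have no common point. This gives (iii), since $H\cap S_2\cap\dots\cap S_N$ is closed and meets the generic fibre. The class group of $Y^\circ$, and hence that of $Y$, is generated by $S$ and by pullbacks of divisors on $X$. Therefore $Y$ is $\Q$-factorial, which completes the proof of (i).

For (iv), let $C\subseteq Y$ be a curve which is contracted over $V$. Assume that $-L$ is ample over $V$. If $C\nsubseteq H$, then $H\cdot C\geq0$. Otherwise $C\nsubseteq S_j$ for some $j$ by (iii), and $H\cdot C=(kS_j-\pi^*L)\cdot C\geq0$. Hence $H$ is nef over $V$. As $H$ is $\pi$-ample, the divisor $x'H-y\pi^*L$ is ample over $V$ for $0<x'\ll1$, and we conclude by adding $(x-x')H$. Assume now that $L$ is ample over $V$. If $C\nsubseteq S_j$ for some $j$, then $S\cdot C\geq0$. Otherwise $C\nsubseteq H$, and $kS\cdot C=(H+\pi^*L)\cdot C\geq0$. Hence $S$ is nef over $V$, and we conclude in the same way.

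In (v) we may take $m=1$, which gives the first claim. The pair in question is locally the product of $(X,B)$ with a $\Q$-factorial toric pair, and the second claim follows by taking the product of log resolutions.
\end{proof}

If $X\dashrightarrow X^+$ is an isomorphism in codimension one between $\Q$-factorial varieties and if $L^+$ is the strict transform of $L$, then by Lemma \ref{lem:cone}(i) the bundles of cones associated with $(X,L)$ and $(X^+,L^+)$ are isomorphic in codimension one. From now on we use the same symbol for a divisor on $Y$ and for its strict transform on any variety which is isomorphic to $Y$ in codimension one.

\begin{pro}\label{pro:oneflip}
Let $X\to V\leftarrow X^+$ be a flip of a $\Q$-factorial klt pair, and let $L$ be an integral divisor on $X$ such that $-L$ is ample over $V$. Let $Y$ and $Y^+$ be the bundles of cones associated with $(X,L)$ and $(X^+,L^+)$. Assume that $(Y,\Theta)$ is a klt pair such that
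\[ K_Y+\Theta\sim_\Q\alpha S-H\quad\text{for some rational }\alpha\in(0,1]. \]
Then the map $Y\dashrightarrow Y^+$ is a composition of $(K_Y+\Theta)$-flips over $V$. The extremal ray $R$ of each of them satisfies
\[ S\cdot R\leq0\leq H\cdot R, \]
and $H\cdot R>0$ for at least one of them.
\end{pro}

\begin{proof}
Note that $L^+$ is ample over $V$. By Lemma \ref{lem:cone}(ii),(iv) the divisor
\[ H-\tfrac{\alpha}{2}S\sim_\Q\big(1-\tfrac{\alpha}{2k}\big)H-\tfrac{\alpha}{2k}\pi^*L \]
on $Y$ is ample over $V$. Pick $0\leq\Lambda\sim_{\Q,V}H-\frac\alpha2S$ such that $(Y,\Theta+2\Lambda)$ is klt, and set $M_t:=K_Y+\Theta+t\Lambda$. Then
\begin{align}
M_t&\equiv_V\alpha\big(1-\tfrac t2\big)S+(t-1)H\label{eq:Mt}\\
&\equiv_V\Big(\alpha\big(1-\tfrac t2\big)-k(1-t)\Big)S+(1-t)\pi^*L.\notag
\end{align}
These relations come from $\Q$-linear equivalences over $V$, so they hold on every model below. By Lemma \ref{lem:cone}(iv), the divisor $M_2$ is nef over $V$ on $Y$, and there exists a rational number $t_0\in(0,1)$ such that
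\begin{equation}\label{eq:ample}
M_t\text{ is ample over }V\text{ on }Y^+\text{ for all }t\in[t_0,1).
\end{equation}

We run the $(K_Y+\Theta+t_0\Lambda)$-MMP over $V$ with scaling of $(2-t_0)\Lambda$. By Lemma \ref{lem:small} it consists of flips and ends with $Y^+$. Let $R_1,\dots,R_p$ be its extremal rays. Then there are numbers $2\geq\lambda_1\geq\dots\geq\lambda_p>t_0$ such that
\[ M_{\lambda_j}\cdot R_j=0\quad\text{and}\quad M_{t_0}\cdot R_j<0. \]
Hence $\Lambda\cdot R_j>0$ and $(K_Y+\Theta)\cdot R_j=-\lambda_j\Lambda\cdot R_j<0$, so each step is a $(K_Y+\Theta)$-flip.

We claim that $H\cdot R_j\neq0$ for some $j$; in particular, $p\geq1$. Indeed, otherwise at each step $H$ is a pullback from the base of the flip, and therefore $H$ stays nef over $V$ on $Y^+$. On the other hand, by Lemma \ref{lem:cone}(iii) there exists a curve $C\subseteq Y^+$ which is disjoint from $S$ and which maps onto a curve contracted by $X^+\to V$. Then $H\cdot C=-\pi^*L\cdot C<0$, a contradiction.

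The divisor $M_{\lambda_p}$ is trivial on the flipped curves of the last step, so it is not ample over $V$ on $Y^+$. Thus $\lambda_p\geq1$ by \eqref{eq:ample}, and all $\lambda_j$ lie in $[1,2]$. By \eqref{eq:Mt}, some nonzero combination of $S$ and $H$ with nonnegative coefficients vanishes on $R_j$. Consequently, $S\cdot R_j$ and $H\cdot R_j$ are neither both positive nor both negative. Since $\alpha S\cdot R_j<H\cdot R_j$, we obtain $S\cdot R_j\leq0\leq H\cdot R_j$.
\end{proof}

We now choose $k$ so that the log canonical class of the bundle of cones is represented by an integral divisor.

\begin{lem}\label{lem:sequence}
Let $(X_1,B_1)$ and $r$ be as in Theorem \ref{thm:lift}, let $a\in\{0,1\}$, and set $k:=(N+a)r$. Let $\pi\colon Y_1\to X_1$ be the bundle of cones associated with $L:=r(K_{X_1}+B_1)$, and set
\[ \Delta:=\pi^*B_1+\tfrac1rH,\qquad G:=aS-H,\qquad\varphi:=\zeta\,(u_2\cdots u_N)^{-r}. \]
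\begin{enumerate}
\item[(i)] The pair $(Y_1,\Delta)$ is klt and $r(K_{Y_1}+\Delta-G)=\ddiv\varphi$.
\item[(ii)] Let $\beta\in[0,1)$ be a rational number with $0<a+\beta\leq1$, and set $\Theta:=\Delta+\beta S$. Consider a sequence of $(K_{X_1}+B_1)$-flips $X_1\dashrightarrow X_2\dashrightarrow\cdots$, and let $Y_i$ be the bundle of cones associated with $r(K_{X_i}+B_i)$. Then $(Y_1,\Theta)$ is klt, and the conclusion of Proposition \ref{pro:oneflip} holds for each map $Y_i\dashrightarrow Y_{i+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The pairs $(Y_1,\Delta)$ and $(Y_1,\Theta)$ are klt by Lemma \ref{lem:cone}(v). By Lemma \ref{lem:cone}(ii) we have
\begin{align*}
r(K_{Y_1}+\Delta-G)&=\pi^*L+H-r\textstyle\sum_jS_j-arS\\
&=(H+\pi^*L-kS)-r\textstyle\sum_j(S_j-S)=\ddiv\varphi,
\end{align*}
which proves (i). In particular, $K_{Y_1}+\Theta\sim_\Q(a+\beta)S-H$, so Proposition \ref{pro:oneflip} applies to the first flip. This relation and the klt property are preserved by $(K_{Y_1}+\Theta)$-flips, hence (ii) follows by induction on $i$.
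\end{proof}

\section{Removing the boundary}\label{sec:CY}

For a rational top form $\sigma$ on a variety and for a valuation $v=c\cdot\ord_E$ of its function field, set
\[ \lambda(v,\sigma):=c\,(1+\ord_E\sigma). \]
If $(X,B)$ is a pair and $K_X=\ddiv\sigma$, then $A(v,X,B)=\lambda(v,\sigma)-v(K_X+B)$. By the Hurwitz formula, $\lambda(v,\sigma)$ does not change when we extend $v$ to a finite extension of the function field and pull back $\sigma$.

\begin{pro}\label{pro:fermat}
Let $(Y,\Delta)$ be a $\Q$-factorial klt pair, where $K_Y=\ddiv\omega$. Let $G$ be an integral divisor on $Y$, let $r\geq3$ be an integer, and assume that
\[ r(K_Y+\Delta-G)=\ddiv\varphi\quad\text{for some }\varphi\in\CC(Y)^*. \]
Then there exist a $\Q$-factorial klt variety $T$ and a contraction $f\colon T\to Y$ such that $K_T\sim_\Q f^*(K_Y+\Delta)$ and such that the following hold.
\begin{enumerate}
\item[(i)] The variety $T$ is birational over $Y$ to the hypersurface
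\[ x_1^r+\dots+x_{r-1}^r+\varphi=0 \]
in $Y\times\mathbb A^{r-1}$.
\item[(ii)] If $E$ is a prime divisor over $T$ and if $v:=\ord_E|_{\CC(Y)}$, then
\[ A(E,T)\geq A(v,Y,\Delta)\quad\text{and}\quad A(E,T)+v(G)\in\Z. \]
\item[(iii)] If $G$ is Cartier, then $T$ is terminal.
\end{enumerate}
\end{pro}

\begin{proof}
Set $\Phi:=\varphi x_0^r+x_1^r+\dots+x_{r-1}^r$. The hypersurface $\{\Phi=0\}\subseteq\PP^{r-1}_{\CC(Y)}$ is smooth and geometrically integral. Its canonical bundle is trivialised by $\Res(\Omega/\Phi)$, where $\Omega=\sum_j(-1)^jx_j\,dx_0\wedge\dots\wedge\widehat{dx_j}\wedge\dots\wedge dx_{r-1}$. Let $W_0$ be its closure in $Y\times\PP^{r-1}$, which need not be normal, and consider the rational top form
\[ \eta:=\omega\wedge\Res(\Omega/\Phi) \]
on $W_0$. For a prime divisor $E$ over $W_0$ with $v:=\ord_E|_{\CC(Y)}$, set
\[ \gamma(E):=1+\ord_E\eta-v(G). \]

\emph{Step 1.} We show that
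\begin{equation}\label{eq:gamma}
\gamma(E)>0\quad\text{and}\quad\gamma(E)\geq A(v,Y,\Delta).
\end{equation}
If $v$ is trivial, then $\gamma(E)\geq1$, since the generic fibre is smooth and $\eta$ has no poles on it. Assume that $v$ is not trivial. Let $t$ be an $r$-th root of $\varphi$ in an algebraic closure of $\CC(Y)$. The substitution $x_0'=tx_0$ identifies the hypersurface $\{\Phi=0\}$ over $\CC(Y)(t)$ with the base change of the complex Fermat hypersurface $F\subseteq\PP^{r-1}$ of degree $r$. Under this substitution $\eta$ becomes $t^{-1}\omega\wedge\omega_F$, where $\omega_F$ is a nowhere vanishing top form on $F$.

Extend $\ord_E$ to a valuation $w$ of $\CC(W_0)(t)$. Its restriction to $\CC(Y)(t)$ has the form $c\cdot\ord_P$, where $P$ is a smooth prime divisor on a smooth model $\widetilde Y$ of that field. Set $d:=\ord_P(t^{-1}\omega)$. Over a neighbourhood of the generic point of $P$, the divisor of $t^{-1}\omega\wedge\omega_F$ on $\widetilde Y\times F$ is $d(P\times F)$. The pair $(\widetilde Y\times F,P\times F)$ is log canonical and $w(P\times F)=c$. Therefore
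\begin{align*}
1+\ord_E\eta&=\lambda(w,t^{-1}\omega\wedge\omega_F)=A(w,\widetilde Y\times F)+cd\\
&\geq c(1+d)=\lambda(c\cdot\ord_P,t^{-1}\omega)=\lambda(v,\omega)-\tfrac1rv(\varphi)\\
&=A(v,Y,\Delta)+v(G).
\end{align*}
Since $(Y,\Delta)$ is klt, this proves \eqref{eq:gamma}.

\medskip

\emph{Step 2.} We show that for every prime divisor $P$ on $Y$ there exists a prime divisor $Q_P$ over $W_0$ which dominates $P$ and satisfies $\gamma(Q_P)=1$, and that $Q_P$ is a divisor on $W_0$ for all but finitely many $P$.

Let $s$ be a uniformiser of $\OO_{Y,P}$, and set $b:=\mult_P\Delta\in[0,1)$ and $\ell:=\mult_P(K_Y-G)$. The number $\ell$ is an integer because $G$ is integral, and $\ord_P\varphi=r(\ell+b)$. In the coordinates $x_0'=s^\ell x_0,x_1,\dots,x_{r-1}$ we have
\[ \Phi=\varphi'(x_0')^r+x_1^r+\dots+x_{r-1}^r\quad\text{and}\quad\eta=s^{-\ell}\omega\wedge\Res(\Omega'/\Phi), \]
where $\ord_P\varphi'=rb\geq0$ and where $\Omega'$ is the analogue of $\Omega$ in the new coordinates. This equation defines a hypersurface over $\OO_{Y,P}$ whose closed fibre is reduced. Let $Q_P$ be a component of that fibre. At the generic point of $Q_P$ the hypersurface is smooth over $\OO_{Y,P}$, and $\Res(\Omega'/\Phi)$ generates its relative canonical sheaf. Hence $\ord_{Q_P}$ restricts to $\ord_P$, and
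\[ \ord_{Q_P}\eta=\mult_PK_Y-\ell=\mult_PG. \]
This means that $\gamma(Q_P)=1$. For all but finitely many $P$ we have $\ell=0$, and then $Q_P$ lies on $W_0$.

\medskip

\emph{Step 3.} Take a projective resolution $W\to W_0$ which is an isomorphism over the generic point of $Y$, on which all the $Q_P$ are divisors, and such that
\[ \Xi:=\ddiv\eta-g^*G \]
has simple normal crossings support, where $g\colon W\to Y$ is the induced contraction. The coefficient of a prime divisor $E$ in $\Xi$ is $\gamma(E)-1$. No component of $\Xi$ dominates $Y$, so $\Xi$ is very exceptional over $Y$ by Step 2.

Write $\Xi=\Xi^+-\Xi^-$, where $\Xi^+$ and $\Xi^-$ are effective and have no common components. By \eqref{eq:gamma} the pair $\big(W,(1+\epsilon)\Xi^-\big)$ is klt for a small rational $\epsilon>0$, and
\[ K_W+(1+\epsilon)\Xi^-\sim_{\Q,Y}\Xi^++\epsilon\Xi^-. \]
By Theorem \ref{thm:scaling}(iii), an MMP of this pair over $Y$ ends with a $\Q$-factorial model $f\colon T\to Y$ on which every component of $\Xi$ has been contracted. Thus the divisor of $\eta$ on $T$ equals $f^*G$. Consequently, $K_T\sim_\Q f^*(K_Y+\Delta)$ and $A(E,T)=\gamma(E)$ for all $E$. By \eqref{eq:gamma} the variety $T$ is klt and (ii) holds, and (i) is clear.

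Finally, if $G$ is Cartier, then every $\gamma(E)$ is a positive integer, so $\Xi^-=0$. In that case $T$ is the result of a $K_W$-MMP of the smooth variety $W$, which gives (iii).
\end{proof}

The next lemma is a version of \cite[Lemma 3.1]{LMT23} in which the dlt blowup is replaced by a fibration.

\begin{lem}\label{lem:lifting}
Let $(Y,\Theta)$ and $(T,\Gamma)$ be $\Q$-factorial klt pairs, and let $f\colon T\to Y$ be a contraction with $K_T+\Gamma\sim_\Q f^*(K_Y+\Theta)$. Let $Y\to V\leftarrow Y^+$ be a step of a $(K_Y+\Theta)$-MMP with extremal ray $R$. Then there exists a commutative diagram
\begin{center}
\begin{tikzcd}[column sep = 1.5em, row sep = 1.75em]
T \arrow[d, "f" swap] \arrow[rr, dashed, "\rho"] && T^+ \arrow[d, "f^+"] \\
Y \arrow[dr, "\theta" swap] \arrow[rr, dashed] && Y^+ \arrow[dl, "\theta^+"] \\
& V &
\end{tikzcd}
\end{center}
where $\rho$ is a $(K_T+\Gamma)$-MMP over $V$ with at least one step and $f^+$ is a contraction. Moreover, let $M$ be a $\Q$-divisor on $Y$ with pushforward $M^+$ on $Y^+$. Then:
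\begin{enumerate}
\item[(i)] $\rho_*f^*M\sim_\Q(f^+)^*M^+$,
\item[(ii)] on the extremal ray of each step of $\rho$, the pushforward of $f^*M$ has the same sign as $M\cdot R$.
\end{enumerate}
\end{lem}

\begin{proof}
As $\theta$ is birational, the divisor $K_T+\Gamma$ is $\Q$-linearly trivial on the generic fibre of $\theta\circ f$. By Theorem \ref{thm:scaling}(ii) there is a $(K_T+\Gamma)$-MMP $\rho\colon T\dashrightarrow T^+$ over $V$ such that $\rho_*(K_T+\Gamma)$ is semiample over $V$. It has at least one step, since $K_T+\Gamma$ is negative on any curve which maps onto a curve in $R$.

For a sufficiently divisible $m$, the section algebras over $V$ of the divisors $m\rho_*(K_T+\Gamma)$, $m(K_T+\Gamma)$ and $m(K_Y+\Theta)$ are isomorphic, and the $\Proj$ of the last one is $Y^+$. This yields a contraction $f^+\colon T^+\to Y^+$ over $V$, and shows (i) for $M=K_Y+\Theta$. In general, write $M\sim_\Q c(K_Y+\Theta)+\theta^*M_V$. Then
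\[ f^*M\sim_\Q c(K_T+\Gamma)+(\theta\circ f)^*M_V. \]
Both relations are preserved by pushforward along steps over $V$, and (i) and (ii) follow.
\end{proof}

\section{Reduction to varieties without boundary}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
We use the notation from Lemma \ref{lem:sequence}, with $a=1$ in the case (i), and with $a=0$ and $N=2$ in the cases (ii) and (iii). By Lemma \ref{lem:sequence}(i) and Proposition \ref{pro:fermat} there exists a contraction $f\colon T_1\to Y_1$ from a $\Q$-factorial klt variety such that
\[ K_{T_1}\sim_\Q f^*(K_{Y_1}+\Delta)\sim_\Q f^*(aS-H). \]
The equation in Proposition \ref{pro:fermat}(i) reads
\[ \zeta=-(u_2\cdots u_N)^r(x_1^r+\dots+x_{r-1}^r). \]
Hence $\CC(T_1)$ is the purely transcendental extension of $\CC(X_1)$ generated by $u_2,\dots,u_N$ and $x_1,\dots,x_{r-1}$, so that $T_1$ is birational to $X_1\times\PP^{N+r-2}$. Note that $T_1$ does not depend on the sequence of flips.

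\medskip

We first prove (i). Let $E$ be a prime divisor over $T_1$ and let $v:=\ord_E|_{\CC(Y_1)}$. The pair $\big(Y_1,\Delta+\sum_jS_j\big)$ is log canonical by Lemma \ref{lem:cone}(v). Thus, by Proposition \ref{pro:fermat}(ii) there exists an index $j$ such that
\[ Nv(S_j)\leq A(v,Y_1,\Delta)\leq A(E,T_1). \]
The divisor $S_j-G=(S_j-S)+H$ is Cartier. Hence, again by Proposition \ref{pro:fermat}(ii), the positive number $A(E,T_1)+v(S_j)$ is an integer. Therefore
\[ 1\leq A(E,T_1)+v(S_j)\leq\tfrac{N+1}{N}A(E,T_1), \]
and $T_1$ is $\frac{N}{N+1}$-lc.

By Lemma \ref{lem:sequence}(ii) with $\beta=0$, each map $Y_i\dashrightarrow Y_{i+1}$ is a non-empty composition of flips for the boundary $\Delta$. We apply Lemma \ref{lem:lifting} with $\Gamma=0$ to these flips one after another; by part (i) of that lemma its assumption is preserved at each stage. This gives the maps $\rho_i$ and the contractions $T_i\to Y_i\to X_i$.

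\medskip

We next prove (ii). Now $G=-H$ is Cartier, so $T_1$ is terminal by Proposition \ref{pro:fermat}(iii). The divisor $D:=f^*(kS)$ is effective and Cartier. Fix a rational number $\varepsilon_0>0$ such that $(T_1,\varepsilon_0D)$ is klt and $\beta:=k\varepsilon_0<1$, and set $\Theta:=\Delta+\beta S$. Then
\[ K_{T_1}+\varepsilon_0D\sim_\Q f^*(K_{Y_1}+\Theta). \]
By Lemma \ref{lem:sequence}(ii), each map $Y_i\dashrightarrow Y_{i+1}$ is a composition of flips for the boundary $\Theta$, and by Lemma \ref{lem:lifting} these lift to a $(K_{T_1}+\varepsilon_0D)$-MMP. By Lemma \ref{lem:lifting}(i), after each lifted flip the canonical class is $\Q$-linearly equivalent to the pullback of $-H$, and the pushforward of $D$ is $\Q$-linearly equivalent to the pullback of $kS$.

By Proposition \ref{pro:oneflip} and Lemma \ref{lem:lifting}(ii), the canonical class and the pushforward of $D$ are therefore both nonpositive on the extremal ray of each step of this MMP. They are not both zero on it. Hence the sequence is a $(K_{T_1}+\varepsilon D)$-MMP for every rational $\varepsilon\in(0,\varepsilon_0]$. Each map $Y_i\dashrightarrow Y_{i+1}$ contains a flip with $H\cdot R>0$, and its lift is a non-empty sequence of $K$-negative steps. This proves (ii).

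\medskip

Finally, we deduce (iii) from (ii). Let $T\to V\leftarrow T^+$ be a step of the MMP constructed in (ii), with extremal ray $R$. The canonical class is nonpositive on all rays of that MMP, so $T$ and $T^+$ are canonical. Assume that we are given a \emph{terminalisation} $U\to T$, that is, a crepant birational morphism from a $\Q$-factorial terminal variety; at the first step we take the identity of $T_1$. It suffices to connect $U$ to a terminalisation $U^+$ of $T^+$ by a non-empty $K_U$-MMP if $K_T\cdot R<0$, and by flops if $K_T\cdot R=0$.

In the first case we apply Lemma \ref{lem:lifting} to the morphism $U\to T$ with zero boundaries. In the second case we argue as in \cite{Kaw08}. Let $U^+\to T^+$ be any terminalisation, see \cite[Corollary 1.4.3]{BCHM10}. Then $K_V$ is $\Q$-Cartier, and $K_U$ and $K_{U^+}$ are its pullbacks. The prime divisors on $U$, and likewise those on $U^+$, are precisely the divisors $E$ over $V$ with $A(E,V)=1$. Hence $U\dashrightarrow U^+$ is an isomorphism in codimension one. Let $\Sigma$ be the strict transform on $U$ of an effective ample $\Q$-divisor on $U^+$, chosen so small that $(U,\Sigma)$ is klt. By Lemma \ref{lem:small}, the map $U\dashrightarrow U^+$ is a composition of $(K_U+\Sigma)$-flips over $V$. These are flops because $K_U$ is a pullback from $V$, and flops preserve terminal singularities.
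\end{proof}

We can now prove the two remaining theorems from the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
It is clear that (a) implies (b) and (c). Assume that (a) fails. By Lemma \ref{lem:klt} there exists a $\Q$-factorial klt pair $(X_1,B_1)$ with an infinite sequence of flips.

Given $\delta\in(0,1)$, choose $N\geq2$ with $\frac{N}{N+1}\geq\delta$. Theorem \ref{thm:lift}(i) gives an infinite $K_{T_1}$-MMP of a $\Q$-factorial $\delta$-lc variety $T_1$. All varieties in this MMP are $\delta$-lc, and all but finitely many steps are flips. Hence (b) fails.

Now let $T_1$ and $D$ be as in Theorem \ref{thm:lift}(ii), and let $\mu\colon W\to T_1$ be a projective resolution. By Lemma \ref{lem:resolution} the map $\mu$ is a $K_W$-MMP over $T_1$, and thus also a $(K_W+\varepsilon\mu^*D)$-MMP for all sufficiently small rational $\varepsilon>0$. Continuing with the infinite sequence from Theorem \ref{thm:lift}(ii), we see that (c) fails for $W$ and $\mu^*D$.
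\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Assume that the conclusion is false. By Lemma \ref{lem:klt} and Theorem \ref{thm:lift}(iii) there exists a sequence of $K$-negative steps and flops, starting from a $\Q$-factorial terminal variety $T_1$, in which infinitely many steps are $K$-negative. Only finitely many of them are divisorial, so the sequence contains infinitely many $K$-flips. By Lemma \ref{lem:resolution} we may prolong it backwards to a resolution of $T_1$, which contradicts the assumption.
\end{proof}

\end{document}
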